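# A short proof of the Peierls substitution for an isolated band

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornean, Iftimie and Purice proved that the band Hamiltonian of a periodic elliptic pseudodifferential operator in a weak, non-decaying magnetic field has a convergent expansion in magnetic symbols. When Wannier functions exist, they reduced it to a magnetic matrix. We prove these results without importing any theorem about magnetic operators. The main step is a counting argument: the magnetic powers of a symbol of negative order obey a single exponential bound in all symbol seminorms.

## 1. Results

### Setting

Let $d\ge2$. For $\rho\in\{0,1\}$, let $S^s_\rho$ be the symbol space with seminorms $\sup\langle\xi\rangle^{-s+\rho|\beta|}|\partial_x^\alpha\partial_\xi^\beta a|$. Put $S^s=S^s_1$ and $S^{-\infty}=\bigcap_s S^s$. Write $\check a(x,v)=(2\pi)^{-d}\int e^{i\xi\cdot v}a(x,\xi)\,d\xi$. The Weyl operator $\mathrm{Op}(a)$ has kernel $K_a$, where
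$$K_a(x,y)=\check a\big(\tfrac{x+y}2,x-y\big),\qquad a(x,\xi)=\int e^{-i\xi\cdot v}K_a\big(x+\tfrac v2,x-\tfrac v2\big)\,dv.\tag{1}$$

Let $\Gamma\subset\mathbb R^d$ be a lattice with cell $D$, and let $d\theta$ be the normalized measure on the dual torus $\mathbb T_*$. The hypotheses are those of [CIP].

* **(H1)** The symbol $h\in S^m$, $m>0$, is real, elliptic and $\Gamma$-periodic in $x$. Put $H=\mathrm{Op}(h)$.
* **(H2)** The bounded open interval $I$ meets $\sigma(H)$, and $\operatorname{dist}(I,\sigma(H)\setminus I)>0$.
* **(H3)** For $0<\epsilon\le1$, $A_\epsilon$ is a smooth real 1-form with polynomially bounded derivatives. Its field is $dA_\epsilon=\epsilon B^\epsilon$, where $B^\epsilon$ and each of its derivatives are bounded uniformly in $x$ and $\epsilon$.

The transform $\mathcal U\varphi(x,\theta)=\sum_{\gamma\in\Gamma} e^{i\theta\cdot\gamma}\varphi(x-\gamma)$, whose inverse is integration in $\theta$, decomposes $H$ into fibres $H(\theta)$. Let $\lambda_j(\theta)$, $j\in J$, be their finitely many eigenvalues in $I$. Let $\phi_j(\cdot,\theta)$ be corresponding Bloch functions, orthonormal in $L^2(D)$.

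The magnetic quantization $\mathrm{Op}^\epsilon(a)$ has kernel $\Lambda K_a$, where
$$\Lambda(x,y)=\exp\Big(-i\int_{[x,y]}A_\epsilon\Big).$$
Let $\sharp$ and $\sharp_0$ be the symbol products for $\mathrm{Op}^\epsilon$ and $\mathrm{Op}$. Let $r(z)$ be the Weyl symbol of $(H-z)^{-1}$, and set
$$t(z)=\frac{h\,\sharp_0\,r(z)-h\,\sharp\,r(z)}{\epsilon},\qquad r_k(z)=r(z)\,\sharp\,t(z)^{\sharp k}.\tag{2}$$
The $r_k$ are exactly the coefficients $r_k(h;\epsilon,z)$ of [CIP].

Let $\mathcal C$ be the positively oriented circle with diameter $\bar I$. It avoids $\sigma(H)$ by (H2). The $r_k$ will be holomorphic off $\sigma(H)$, so other contours around the band give the same integrals.

**Theorem 1.** *Assume (H1)–(H3).*

*(a) Let $Z\subset\mathbb C\setminus\sigma(H)$ be compact. For all small $\epsilon$, the operator $\mathrm{Op}^\epsilon(h)$ is essentially self-adjoint on $\mathcal S$, its closure $H^\epsilon$ has no spectrum in $Z$, and*
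$$(H^\epsilon-z)^{-1}=\mathrm{Op}^\epsilon\Big(\sum_{k\ge0}\epsilon^kr_k(z)\Big),\qquad r_k(z)\in S^{-m-2k}\quad(z\in Z).$$
*The series converges in $S^{-m}$ and in operator norm, uniformly in $(\epsilon,z)$. Its sum is Lipschitz from $Z$ to $S^{-m}$, uniformly in $\epsilon$.*

*(b) There is $M\ge1$ with the following property. For an entire function $f$, put*
$$f_k=\frac i{2\pi}\oint_{\mathcal C}f(z)r_k(z)\,dz,\qquad R_n=\sum_{k\ge n}\epsilon^{k-n}f_k .$$
*For $\epsilon\le1/(2M)$ and all $n\ge1$,*
$$f(H^\epsilon)E_I(H^\epsilon)=\sum_{k<n}\epsilon^k\,\mathrm{Op}^\epsilon(f_k)+\epsilon^n\,\mathrm{Op}^\epsilon(R_n).\tag{3}$$
*The symbols $M^{-k}f_k$ and $M^{-n}R_n$ are bounded in $S^{-\infty}$, uniformly in $k,n,\epsilon$. Moreover,*
$$f_0(x,\xi)=\int e^{-i\xi\cdot v}\int_{\mathbb T_*}\sum_{j\in J}f(\lambda_j(\theta))\,\phi_j(x+\tfrac v2,\theta)\,\overline{\phi_j(x-\tfrac v2,\theta)}\,d\theta\,dv.\tag{4}$$

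Part (a) contains Proposition 1.8 of [CIP]. Part (b) contains their main result, Theorem 1.9:

* Its first assertion is the case $f(z)=z$.
* Its second asks for an orthogonal projection $P_n$ having the expansion (3) for $f=1$, with remainder bounded in $S^{-nm}$. The operators $E_I(H^\epsilon)-P_n$, $H^\epsilon(E_I(H^\epsilon)-P_n)$ and $[H^\epsilon,P_n]$ must have norm $O(\epsilon^n)$. By (b), $P_n=E_I(H^\epsilon)$ qualifies, with all three errors zero.

Section 5 treats the particular $P_n$ used in [CIP], and three slips in the printed statement.

For the second theorem, assume also:

* **(H4)** The span of the $\phi_j(\cdot,\theta)$ has an orthonormal basis $\psi_j(\cdot,\theta)$, $j\in J$, that is smooth on $\mathbb R^d\times\mathbb T_*$.

Put $\mu_{jk}(\theta)=\langle\psi_j,H(\theta)\psi_k\rangle$ and $\hat\mu(\gamma)=\int e^{i\theta\cdot\gamma}\mu(\theta)\,d\theta$. Let $T^\Lambda$ be the operator on $\ell^2(\Gamma\times J)$ with blocks $\Lambda(\gamma,\gamma')\hat\mu(\gamma-\gamma')$.

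**Theorem 2** ([CIP], Theorems 1.11 and 1.14, Corollary 1.12). *Assume (H1)–(H4), and let $\epsilon$ be small.*

*(a) The range of $E_I(H^\epsilon)$ has an orthonormal basis $(\mathcal W_{\gamma j})$ with $|\mathcal W_{\gamma j}(x)|\le C_L\langle x-\gamma\rangle^{-L}$ for every $L$. The isometry $U:e_{\gamma j}\mapsto\mathcal W_{\gamma j}$ satisfies*
$$\|H^\epsilon E_I(H^\epsilon)-UT^\Lambda U^*\|\le C\epsilon .$$
*The band spectrum $\sigma(H^\epsilon)\cap I$ is within Hausdorff distance $C\epsilon$ of $\sigma(T^\Lambda)$.*

*(b) Suppose $A_\epsilon(x)=A(\epsilon x)$, where all derivatives of $A$ of positive order are bounded. Then the band spectrum is also within Hausdorff distance $C\epsilon$ of the spectrum of $\mathrm{Op}\big(\mu(\xi-A_\epsilon(x))\big)$.*

### Previous proofs

For Schrödinger operators, the magnetic matrix goes back to Helffer–Sjöstrand [HS] and Nenciu [N1]. The series (2) comes from Nenciu's gauge covariant perturbation theory [N3]; see also [CM].

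For general $h$, the simplest proof I know is that of [CIP], combined with the later Gabor frame proofs [CHP1, CHP2] of the magnetic Beals and Calderón–Vaillancourt theorems. The recent paper [CHP3] allows local gaps and nontrivial Bloch bundles, but still imports the magnetic calculus and spectral stability. The elementary treatment [CPT] concerns lattice Hamiltonians.

### What is new

In [CIP] the series is summed in operator norm, and separate theorems are needed to know that the sum has a good symbol. Here Lemma 2 sums it directly in the symbol topology. This removes the following steps.

| Used in [CIP] | Here |
|---|---|
| Magnetic Beals criterion, resolvent theorem and commutator seminorms [IMP2] | The count (10) |
| Magnetic Calderón–Vaillancourt theorem [IMP1] | Schur's test |
| Magnetic Sobolev spaces and self-adjointness [IMP1]; spectral stability [AMP] | A telescoping sum |
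| Construction of almost invariant projections | Not needed |
| Intermediate projection and Sz.-Nagy unitary | Projecting before orthonormalizing |

The conclusion is also stronger: the band expansion converges in $S^{-\infty}$, with one radius for all seminorms.

Lemmas 1 and 3 are known, and are proved here for completeness. Besides basic functional analysis and the Bloch–Floquet decomposition, we use two textbook facts at zero field [H, §§18.1, 18.5]:

* $\mathrm{Op}$ is continuous from $S^s$ to the bounded operators between Sobolev spaces $\mathcal H^{s+s'}\to\mathcal H^{s'}$.
* An elliptic operator of order $m$ has a two-sided inverse in $\mathrm{Op}\,S^{-m}$ modulo $\mathrm{Op}\,S^{-\infty}$. In particular, $H$ is self-adjoint on $\mathcal H^m$.

## 2. Products and powers

By Stokes' theorem,
$$\Lambda(x,w)\Lambda(w,y)=e^{-i\epsilon\Phi(x,w,y)}\Lambda(x,y),\qquad \Phi=\sum_{j,k}(w-x)_j(y-w)_k\,F_{jk},\tag{5}$$
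where
$$F_{jk}(x,w,y)=\int_0^1\!\!\int_0^sB^\epsilon_{jk}\big(x+s(w-x)+s'(y-w)\big)\,ds'\,ds .$$
The $F_{jk}$ and all their derivatives are bounded uniformly in $\epsilon$. Since $A_\epsilon=0$ is allowed, everything in this section also applies to $\sharp_0$.

**Lemma 1** (cf. [MP, IMP1, CIP]). *For $a\in S^s_\rho$, the operator $\mathrm{Op}^\epsilon(a)$ preserves $\mathcal S$. The following bilinear maps are continuous, uniformly in $\epsilon$:*
$$\sharp:S^s_\rho\times S^{s'}_\rho\to S^{s+s'}_\rho,\qquad \epsilon^{-1}(\sharp-\sharp_0):S^s\times S^{s'}\to S^{s+s'-2}.$$

*Proof.* Suppose an amplitude satisfies $|\partial_y^\alpha\partial_\eta^\beta G|\le C_{\alpha\beta}\langle y\rangle^{q_\alpha}\langle\eta\rangle^p$. Integration by parts turns its oscillatory integral into
$$\iint e^{iy\cdot\eta}G=\iint e^{iy\cdot\eta}\langle y\rangle^{-2L'}(1-\Delta_\eta)^{L'}\big[\langle\eta\rangle^{-2L}(1-\Delta_y)^LG\big].\tag{6}$$
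Take first $L$ and then $L'$ large. The right side then converges absolutely and is controlled by finitely many $C_{\alpha\beta}$.

The amplitude of $\mathrm{Op}^\epsilon(a)\varphi(x)$ is $\Lambda(x,x-y)\,a(x-y/2,\eta)\,\varphi(x-y)$. Since $\langle x\rangle\le2\langle y\rangle\langle x-y\rangle$, it satisfies these bounds uniformly in $x$, even after applying any $x^\alpha\partial_x^{\alpha'}$. Hence, for each $\epsilon$, the map $(a,\varphi)\mapsto\mathrm{Op}^\epsilon(a)\varphi$ is continuous from $S^s_0\times\mathcal S$ to $\mathcal S$.

For $a,b\in S^{-\infty}$, (5) gives
$$K_{a\sharp b}(x,y)=\int e^{-i\epsilon\Phi(x,w,y)}K_a(x,w)K_b(w,y)\,dw.\tag{7}$$
Insert this in (1), and write the three points as $x+\frac{u+v}2$, $x+\frac{v-u}2$, $x-\frac{u+v}2$. Then $\Phi=\sum u_jv_kF_{jk}$, and $a\sharp b=\Pi_\omega(a,b)$ with $\omega=e^{-i\epsilon\Phi}$, where
$$\Pi_\omega(a,b)(x,\xi)=\int e^{i(u\cdot\eta+v\cdot\zeta)}\,\omega(x,u,v)\,a(x+\tfrac v2,\xi+\eta)\,b(x-\tfrac u2,\xi+\zeta)\,\frac{du\,dv\,d\eta\,d\zeta}{(2\pi)^{2d}}.$$

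Consider any $\omega$ with $|\partial^\alpha\omega|\le C_\alpha\langle(u,v)\rangle^{2|\alpha|}$. The function $e^{-i\epsilon\Phi}$ satisfies this uniformly in $\epsilon$. Apply $\partial_x^\alpha\partial_\xi^\beta$ to the amplitude and use $\langle\xi+\eta\rangle^s\le C_s\langle\xi\rangle^s\langle\eta\rangle^{|s|}$. Then (6) applies with $y=(u,v)$ and constants $O(\langle\xi\rangle^{s+s'-\rho|\beta|})$. So $\Pi_\omega$ maps $S^s_\rho\times S^{s'}_\rho$ continuously to $S^{s+s'}_\rho$.

Cutting off in $\xi$ approximates any $a\in S^s_0$, in $S_0^{s+1}$, by elements of $S^{-\infty}$. Thus $a\sharp b=\Pi_{e^{-i\epsilon\Phi}}(a,b)$ for all symbols.

Finally,
$$e^{-i\epsilon\Phi}-1=-\epsilon\sum_{j,k}u_jv_k\,\omega_{jk},\qquad \omega_{jk}=iF_{jk}\int_0^1e^{-i\tau\epsilon\Phi}\,d\tau,$$
and each $\omega_{jk}$ obeys the bounds required of $\omega$. Integrating by parts in $\eta_j$ and $\zeta_k$ gives
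$$a\sharp b-a\sharp_0b=\epsilon\sum_{j,k}\Pi_{\omega_{jk}}(\partial_{\xi_j}a,\partial_{\xi_k}b).\qquad\square$$

Iterating Lemma 1 does not give a geometric bound on $t^{\sharp k}$, because each step requires more seminorms. The next lemma supplies that bound. Estimates of this kind for non-magnetic multiple products go back to Kumano-go and Taniguchi; see [K]. For negative order there is a direct proof, which tolerates the magnetic phase.

**Lemma 2.** *Let $\delta>0$ and let $\mathcal B\subset S^{-\delta}$ be bounded. Then $\mathrm{Op}^\epsilon(t)$ is bounded on $L^2$, uniformly in $t\in\mathcal B$ and $\epsilon$. Moreover, there is $M\ge1$ such that, for every integer $l\ge0$,*
$$\{M^{-k}t^{\sharp k}:\ k\ge l,\ t\in\mathcal B,\ 0<\epsilon\le1\}\quad\text{is bounded in }S^{-l\delta}.$$

*Proof.* **Step 1: the kernel is integrable.** Use a dyadic partition of unity to write $t=\sum_{j\ge0}t_j$, with $\langle\xi\rangle\asymp2^j$ on the support of $t_j$. Integration by parts in $\xi$ gives
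$$|\partial_x^\alpha\check t_j(x,v)|\le C_{\alpha L}\,2^{j(d-\delta)}(1+2^j|v|)^{-L}\quad\text{for all }L.$$
Put $g_\alpha(v)=\sum_j\sup_{x,t}|\partial_x^\alpha\check t_j(x,v)|$. Since $\sum_j2^{-j\delta}<\infty$,
$$|\partial_x^\alpha\check t(x,v)|\le g_\alpha(v),\qquad\int|v|^Lg_\alpha(v)\,dv<\infty\quad\text{for all }\alpha\text{ and }L\ge0.\tag{8}$$
As $|\Lambda|=1$, Schur's test gives $\|\mathrm{Op}^\epsilon(t)\|\le\int g_0$. This bound involves only finitely many seminorms of $t$. Set $M_0=1+\int g_0$ and $M=2M_0$.

**Step 2: powers are integrals over polygons.** Compose $k$ kernels, apply (5) repeatedly, and use (1). By (8), all integrals converge absolutely, and
$$t^{\sharp k}(x,\xi)=\int e^{-i\xi\cdot(u_1+\dots+u_k)}\,e^{-i\epsilon\Psi}\prod_{j=1}^k\check t\big(\tfrac{x_{j-1}+x_j}2,u_j\big)\,du_1\cdots du_k.\tag{9}$$
Here
$$x_0=x+\tfrac12\sum_j u_j,\qquad x_j=x_{j-1}-u_j,\qquad \Psi=\sum_{j=2}^k\Phi(x_0,x_{j-1},x_j).$$

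Let $\ell=|u_1|+\dots+|u_k|$. Varying $x$ translates the polygon without changing its sides. So (5) gives
$$|\partial_x^\alpha\Psi|\le C_\alpha\sum_j|x_0-x_{j-1}|\,|u_j|\le C_\alpha\ell^2 .$$
Hence $|\partial_x^\alpha e^{-i\epsilon\Psi}|\le C'_\alpha(1+\ell)^{2|\alpha|}$, with constants independent of $k$.

**Step 3: the count.** Apply $\partial_x^\alpha\partial_\xi^\beta$ to (9), and put $L=2|\alpha|+|\beta|$. Leibniz' rule gives $(k+1)^{|\alpha|}$ terms. Each is at most $C_\alpha$ times an integral of the form on the left below, with $\sum_j|\alpha_j|\le L$. We claim that
$$\int(1+|u_1|+\dots+|u_k|)^L\prod_{j=1}^kg_{\alpha_j}(u_j)\,du\ \le\ C_L\,(k+1)^LM_0^k.\tag{10}$$
To see this, expand the power into $(k+1)^L$ monomials. Each resulting integral is a product of $k$ moments from (8). All but at most $2L$ of these equal $\int g_0$, and the others are bounded in terms of $L$. This proves (10). Therefore
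$$\|\partial_x^\alpha\partial_\xi^\beta t^{\sharp k}\|_\infty\le C_{\alpha\beta}(k+1)^{|\alpha|+L}M_0^k\le C'_{\alpha\beta}M^k .$$
Thus $M^{-k}t^{\sharp k}$ is bounded in $S^0_0$.

**Step 4: decay in $\xi$.** Fix a seminorm $\sup\langle\xi\rangle^{l\delta+|\beta|}|\partial_x^\alpha\partial_\xi^\beta\,\cdot\,|$ of $S^{-l\delta}$, and an integer $l'\ge l+|\beta|/\delta$. For $k\ge l'$, Step 3 and Lemma 1 with $\rho=0$ show that
$$M^{-k}t^{\sharp k}=t^{\sharp l'}\,\sharp\,\big(M^{-k}t^{\sharp(k-l')}\big)$$
is bounded in $S_0^{-l'\delta}$. This controls the chosen seminorm. Lemma 1 with $\rho=1$ handles the finitely many $k$ with $l\le k<l'$. $\square$

## 3. Proof of Theorem 1

We first recall a classical zero-field fact [B], which [CIP] takes as known.

**Lemma 3.** *The map $z\mapsto r(z)$ is holomorphic from $\mathbb C\setminus\sigma(H)$ to $S^{-m}$.*

*Proof.* Let $G=(H-z)^{-1}$, and let $Q\in\mathrm{Op}\,S^{-m}$ be a parametrix. Then $X=1-Q(H-z)$ and $Y=1-(H-z)Q$ lie in $\mathrm{Op}\,S^{-\infty}$, and
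$$G=Q+QY+XGY.$$

Write $G_\theta=e^{-i\theta\cdot x}Ge^{i\theta\cdot x}$, and likewise for other operators. This conjugation translates symbols in $\xi$. So $H_\theta-z$ is a smooth family of isomorphisms $\mathcal H^m\to L^2$, and its inverse $G_\theta$ is smooth. Hence $(XGY)_\theta$ is a smooth family of bounded operators $\mathcal H^{-L}\to\mathcal H^L$, for every $L$.

If $K$ is the kernel of $XGY$, the derivatives at $\theta=0$ have kernels $(-i)^{|\beta|}(x-y)^\beta K(x,y)$. By Sobolev embedding, these are bounded with all their derivatives. By (1), $XGY\in\mathrm{Op}\,S^{-\infty}$, so $r(z)\in S^{-m}$.

By Lemma 2, the series $r(z')=\sum_k(z'-z)^kr(z)^{\sharp_0(k+1)}$ converges in $S^{-m}$ for $z'$ near $z$. $\square$

**Proof of (a).** Enlarge $Z$ to contain $\pm i$. By Lemmas 1 and 3, the symbols $t(z)$, for $z\in Z$ and $0<\epsilon\le1$, form a bounded subset of $S^{-2}$. Lemmas 1 and 2 give $M$ such that, for every $l\ge0$,
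$$\{M^{-k}r_k(z):\ k\ge l,\ z\in Z,\ 0<\epsilon\le1\}\quad\text{is bounded in }S^{-m-2l}.\tag{11}$$
So for $\epsilon\le1/(2M)$, the series $r^\epsilon(z)=\sum_k\epsilon^kr_k(z)$ converges uniformly in $S^{-m}$. By the Schur bound in Lemma 2, it also converges in operator norm.

Definition (2) says that $(h-z)\sharp r(z)=1-\epsilon t(z)$. Telescoping gives
$$(h-z)\,\sharp\,r^\epsilon(z)=\lim_{n\to\infty}\big(1-\epsilon^nt(z)^{\sharp n}\big)=1 .$$
Thus $(\mathrm{Op}^\epsilon(h)-z)\,\mathrm{Op}^\epsilon(r^\epsilon(z))=1$ on $\mathcal S$.

The operator $\mathrm{Op}^\epsilon(h)$ is symmetric, so the cases $z=\pm i$ show that it is essentially self-adjoint. Since $\mathrm{Op}^\epsilon(r^\epsilon(z))$ is bounded and $H^\epsilon$ is closed, the identity extends to $L^2$. Hence $H^\epsilon-z$ is surjective. By self-adjointness it is invertible, with the stated inverse.

The Lipschitz bound follows from Lemma 1 and the resolvent identity
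$$r^\epsilon(z)-r^\epsilon(z')=(z-z')\,r^\epsilon(z)\,\sharp\,r^\epsilon(z').$$

**Proof of (b).** Apply (a) with $Z=\mathcal C$, and integrate against $\frac i{2\pi}f(z)\,dz$. This gives (3).

For any $l\ge1$, the iterated resolvent identity reads
$$r(z)=\sum_{j<l}(z-i)^jr(i)^{\sharp_0(j+1)}+(z-i)^l\,r(i)^{\sharp_0l}\,\sharp_0\,r(z).$$
So $r(z)$ is a polynomial in $z$ plus a term bounded in $S^{-m-lm}$ on $\mathcal C$.

By (2), $r_k(z)$ depends on $z$ only through $k+1$ copies of $r(z)$, and is linear in each copy. By Lemma 1, for fixed $k$ it is therefore a polynomial in $z$ plus a term bounded in $S^{-lm}$, uniformly in $\epsilon$. The polynomial contributes nothing to $f_k$, by Cauchy's theorem. Since $l$ is arbitrary, each $f_k$ is bounded in $S^{-\infty}$, uniformly in $\epsilon$.

Now fix $l$. The previous paragraph bounds the finitely many $M^{-k}f_k$ with $k<l$ in $S^{-2l}$, and (11) bounds all the others. Hence the whole family $M^{-k}f_k$ is bounded in $S^{-\infty}$. So is the family
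$$M^{-n}R_n=\sum_{k\ge n}(\epsilon M)^{k-n}M^{-k}f_k .$$

Finally, $f_0$ is the Weyl symbol of $f(H)E_I(H)$. For $\varphi\in C_c^\infty$ we have $\langle\phi_j,\mathcal U\varphi\rangle_{L^2(D)}=\int_{\mathbb R^d}\overline{\phi_j}\,\varphi$. So $f(H)E_I(H)$ has kernel
$$\int_{\mathbb T_*}\sum_{j\in J}f(\lambda_j(\theta))\,\phi_j(x,\theta)\,\overline{\phi_j(y,\theta)}\,d\theta,$$
and (1) gives (4). $\square$

## 4. Proof of Theorem 2

Consider operators between the spaces $L^2(\mathbb R^d)$ and $\ell^2(\Gamma\times J)$, with the index $(\gamma,j)$ placed at the point $\gamma$. Call an operator *local* if its kernel is $O(\langle x-y\rangle^{-L})$ for every $L$, uniformly in small $\epsilon$. Local operators are uniformly bounded, by Schur's test. Their products and adjoints are local.

Write $X\approx Y$ if $(X-Y)/\epsilon$ is local. Let $X^\Lambda$ be the operator obtained by multiplying the kernel of $X$ by $\Lambda$. By (5),
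$$|\Lambda(x,w)\Lambda(w,y)-\Lambda(x,y)|\le C\epsilon\,|x-w|\,|w-y| .$$
Hence, for local $X$ and $Y$,
$$X^\Lambda Y^\Lambda\approx(XY)^\Lambda,\qquad(X^\Lambda)^*=(X^*)^\Lambda.\tag{12}$$

Put $P=E_I(H)$ and $P^\epsilon=E_I(H^\epsilon)$. Bounded sets in $S^{-\infty}$ give local operators. So Theorem 1(b) shows that $P$ and $HP$ are local, and that
$$P^\epsilon\approx P^\Lambda,\qquad H^\epsilon P^\epsilon\approx(HP)^\Lambda.\tag{13}$$

**Proof of (a).** Let $w_j=\int\psi_j(\cdot,\theta)\,d\theta$, and define $We_{\gamma j}=w_j(\cdot-\gamma)$. We have
$$w_j(x-\gamma)=\int e^{-i\theta\cdot\gamma}\psi_j(x,\theta)\,d\theta .$$
Integrating by parts in $\theta$, for $x\in D$, shows that $w_j$ decays rapidly. So $W$ is local. Since $\mathcal UWe_{\gamma j}=e^{-i\theta\cdot\gamma}\psi_j$,
$$W^*W=1,\qquad WW^*=P,\qquad W^*HPW=T:=\big(\hat\mu(\gamma-\gamma')\big)_{\gamma,\gamma'}.$$

We use the classical device of projecting and then orthonormalizing symmetrically. Put $V=P^\epsilon W^\Lambda$. By (12) and (13), $V\approx W^\Lambda$, and $V^*V=1+\epsilon X$ with $X$ local.

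Choose a rapidly decreasing $g$, independent of $\epsilon$, with $\|X(\gamma,\gamma')\|\le g(\gamma-\gamma')$. The count (10), with sums in place of integrals, gives
$$\langle\gamma-\gamma'\rangle^L\,\|X^k(\gamma,\gamma')\|\le C_L(k+1)^L\Big(1+\sum g\Big)^k .$$
The binomial series therefore yields $(V^*V)^{-1/2}\approx1$ for small $\epsilon$. So
$$U=V(V^*V)^{-1/2}\approx W^\Lambda$$
is a local isometry with range contained in $\operatorname{Ran}P^\epsilon$.

By (12) and (13), $UU^*\approx P^\Lambda\approx P^\epsilon$. Thus $P^\epsilon-UU^*$ is an orthogonal projection of norm $O(\epsilon)$, and it vanishes for small $\epsilon$. The vectors $\mathcal W_{\gamma j}=Ue_{\gamma j}$ are the required basis.

The same rules give
$$U^*H^\epsilon P^\epsilon U\approx(W^*HPW)^\Lambda=T^\Lambda,$$
which is the norm estimate. The spectral statement follows, because the Hausdorff distance between the spectra of two bounded self-adjoint operators is at most the norm of their difference.

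**Proof of (b).** This step follows [CIP]. Expanding $\mu$ in its Fourier series shows that the Weyl operator acts by
$$\varphi\mapsto\sum_\gamma e^{i\gamma\cdot A_\epsilon(x-\gamma/2)}\,\hat\mu(\gamma)\,\varphi(x-\gamma).$$
Writing $x=y+\gamma$ identifies it with the direct integral, over $y\in D$, of the matrices
$$\exp\Big(i(\gamma-\gamma')\cdot A_\epsilon\big(y+\tfrac{\gamma+\gamma'}2\big)\Big)\,\hat\mu(\gamma-\gamma').$$
Since $A_\epsilon$ has Lipschitz constant $O(\epsilon)$, this exponential differs from $\Lambda(\gamma,\gamma')$ by at most $C\epsilon\langle\gamma-\gamma'\rangle^2$. By Schur's test, the direct integral is within $C\epsilon$ of $1\otimes T^\Lambda$ in norm. Now apply (a). $\square$

## 5. Comparison with the printed statement of [CIP]

**The projections used there.** The $P_n$ constructed in [CIP] is the spectral projection of $\mathrm{Op}^\epsilon(q)$ for $(\frac12,\infty)$, where $q=\operatorname{Re}\sum_{k<n}\epsilon^kf_k$ and $f=1$. Our lemmas cover this choice too.

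Let $p^\epsilon$ be the symbol of $P^\epsilon$, which is real. By Theorem 1, both $q-p^\epsilon$ and $c=q\sharp q-q$ are $O((M\epsilon)^n)$ in $S^{-\infty}$, uniformly in $n$. By the spectral theorem (cf. [N2]), $P_n$ has symbol
$$\tfrac12+(q-\tfrac12)\,\sharp\sum_{k\ge0}\binom{-1/2}{k}(4c)^{\sharp k}.$$
By Lemma 2, the series converges for $\epsilon$ below a threshold independent of $n$, and the symbol is $p^\epsilon+O(\epsilon^n)$ in $S^{-\infty}$. This gives the expansion. Lemma 1 and the Schur bound give the three error estimates.

**Normalizations.** The leading symbols in [CIP, Theorem 1.9] carry an extra factor $(2\pi)^d$, which (1) shows should be absent. In its item 1(c), $\epsilon^k$ should read $\epsilon^{k-n}$. Our sign convention for $\theta$ is the one for which the matrix elements of $H$ are $\hat\mu(\gamma-\gamma')$, as stated there.

**Periodicity.** Item 2(c)(iii) prints the remainder class with a subscript $\Gamma$, meaning periodic in $x$. If $B^\epsilon$ is periodic, then (7) shows that $\sharp$ preserves periodicity, and all our symbols are periodic. For general fields the subscript must be dropped, whichever projection is chosen. Here is a counterexample.

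Let $d=2$ and $B^\epsilon=b\,dx_1\wedge dx_2$ with $b\in C_c^\infty$. Let $p$ be the Weyl symbol of $P$. Suppose that $q=p+O(\epsilon)$ in $S^{-m}$ is periodic and satisfies $q\sharp q=q$. Then $\epsilon^{-1}(q\sharp q-q\sharp_0q)$ is periodic. By Lemma 1 and (7), its kernel tends as $\epsilon\to0$ to $-iG$, where
$$G(x,y)=\int\Phi(x,w,y)K_p(x,w)K_p(w,y)\,dw .$$
Hence $G(x+\gamma,y+\gamma)=G(x,y)$. Since $b$ has compact support, the left side tends to $0$ as $\gamma\to\infty$, by dominated convergence. So $G=0$. But (5) gives
$$\partial_{y_2}G(x,y)\big|_{y=x}=\int(w_1-x_1)\,|K_p(x,w)|^2\int_0^1(1-s)\,b\big(x+s(w-x)\big)\,ds\,dw .$$
Choose $x$ with $K_p(x,x)>0$, and a nonzero $b\ge0$ supported close to $x$ in $\{w_1>x_1\}$. The last integral is then positive, a contradiction.
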